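\documentclass{amsart}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\hh}{\mathbb{H}}
\newcommand{\s}{\mathbb{S}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\nn}{\mathbb{N}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\J}{\mathcal{J}}
\DeclareMathOperator{\IIm}{Im}
\DeclareMathOperator{\RRe}{Re}
\DeclareMathOperator{\Syz}{Syz}
\DeclareMathOperator{\adj}{adj}

\title[Ideals of quaternionic entire functions]{Ideals and syzygies of quaternionic entire functions with growth conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

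\begin{abstract}
In this paper we solve Serre's problem for all algebras of entire slice regular functions of $n\ge 2$ quaternionic variables defined by a dilation invariant radial growth condition. The finitely generated projective modules over such an algebra are all free if and only if the algebra is closed under exponentiation. When it is not, the syzygies of two functions generating the unit ideal already give a counterexample; in particular the Oka principle with finite order growth fails over the quaternions. We also show that the Lelong--Stoll theorem on canonical functions has no quaternionic analogue: two functions of arbitrarily slow transcendental growth can generate a principal right ideal all of whose generators grow faster than any prescribed function.
\end{abstract}
\maketitle

\section{Introduction}

Slice regular functions of a quaternionic variable (regular functions, for short) were defined in \cite{GS}, and their theory is the subject of the monograph \cite{GStS}. The extension to several variables is developed in \cite{GP}. With the $*$-product these functions form a non-commutative ring, whose ideals were studied by Gentili, Sarfatti and Struppa in \cite{GSS}. They proved that $m$ regular functions of one variable without common zeroes generate the whole ring, and that their syzygies are \emph{locally} generated by $m-1$ vectors. They also pointed out that the usual complex syzygies, such as $(-f_2,f_1)$ for a pair $(f_1,f_2)$, are not available over the quaternions.

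The B\'ezout equation in one variable is by now well understood. The quaternionic corona theorem was proved in \cite{CPSW1} and extended in \cite{CPSW2}, \cite{LLZ}, \cite{Xu}. In several variables, versions of the Nullstellensatz for polynomials appear in \cite{AP} and \cite{GSV}. Over the quaternions, all these results confirm what complex analysis suggests.
\vskip 0.3cm

In this paper we study the \emph{global} generators of syzygies and ideals of entire regular functions, and we ask how fast they must grow. For two holomorphic functions without common zeroes the answer is immediate, since $(-f_2,f_1)$ is a generator. For principal ideals of holomorphic functions it is given by the theorem of Lelong and Stoll, which extends canonical products to $\C^n$: a principal ideal containing a nonzero function of order $\rho$ has a generator of order at most $\rho$ (see \cite[Chapter 3]{LG}).

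We show that in $n\geq 2$ quaternionic variables the answers are entirely different. We work with \emph{growth algebras} (Definition \ref{growth}). These include the polynomials, the functions of exponential type, those of order at most $\rho$, those of finite order, and the ring $\E_n$ of all entire regular functions.

Our first main result (Theorem \ref{principal}) is that the growth of a greatest common divisor cannot be estimated at all. Every growth algebra other than the polynomials contains two functions which generate a principal right ideal of $\E_n$, all of whose generators grow faster than a function given in advance. Our second main result (Theorem \ref{serre}) is that the finitely generated projective modules over a growth algebra are all free \emph{if and only if the algebra is closed under exponentiation}. The same condition is necessary and sufficient for the syzygies of any $m$ functions generating the algebra to be globally generated by $m-1$ vectors. For instance, the functions
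\[
e^{q_1}\sin q_1-i,\qquad e^{q_2}\sin q_2-j
\]
satisfy a B\'ezout identity with coefficients of exponential type, and their syzygies over $\E_2$ are generated by one vector, but every such vector has infinite order. Thus the Oka principle with finite order growth, whose complex version is the subject of \cite{CG}, fails for quaternionic modules.

Along the way we prove a corona type theorem in every growth algebra (Theorem \ref{bezout}). We also show that no growth is lost for the syzygies of $m>(n+3)/2$ functions (Theorem \ref{many}), which completes the description in two variables. Finally, even in one variable the syzygies of two functions of exponential type need not have a generator of exponential type (Theorem \ref{onevar}).
\vskip 0.3cm

The closest earlier work is algebraic. In contrast with the Quillen--Suslin theorem (see \cite{Lam}), Ojanguren and Sridharan \cite{OS} found non-free projective ideals in the polynomial ring in two variables over any non-commutative division ring. Their relation with quadratic forms and vector bundles is studied in \cite{KO} and \cite{KPS}. Their example, which for us is the pair $(q_1-i,q_2-j)$, becomes free over $\E_2$. Our key step (Theorem \ref{local}) shows that trivializing it on a bidisc of radius $T$ requires functions of size exponential in $T$. We then place infinitely many small copies of the example along the real space. The idea of hiding a degeneration in a sequence of very small coefficients comes from the counterexample of Cornalba and Shiffman \cite{CS} to the transcendental B\'ezout problem.

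\section{Preliminary Results}

Let $\hh$ be the algebra of quaternions, with basis $1,i,j,k$, and let $\s=\{I\in\hh : I^2=-1\}$. We set $L_I=\rr+\rr I$ and identify $\C$ with $L_i$. For $q\in\hh^n$ we write $|q|=\max_\ell|q_\ell|$ and $q^\alpha=q_1^{\alpha_1}\cdots q_n^{\alpha_n}$. The symbol $\|\cdot\|$ denotes the Euclidean norm of a vector and the operator norm of a matrix.

The \emph{entire regular functions} on $\hh^n$ are the series
\[
f(q)=\sum_{\alpha\in\nn^n}q^\alpha a_\alpha,\quad a_\alpha\in\hh,\qquad\text{with}\qquad \|f\|_r:=\sum_\alpha|a_\alpha|r^{|\alpha|}<\infty\quad\text{for all } r>0.
\]
They form a ring $\E_n$ under the \emph{$*$-product}, determined by $(q^\alpha a)*(q^\beta b)=q^{\alpha+\beta}ab$, and $\|f*g\|_r\le\|f\|_r\|g\|_r$. We set $\exp_*f=\sum_{d\geq0} f^{*d}/d!$. Ideals and modules will always be right ideals and right modules.

For a holomorphic map $F$ we put $\hat F(z)=\overline{F(\bar z)}$, and we call $F$ \emph{real} if $\hat F=F$. The elements of $\E_n$ with real coefficients (the slice preserving functions) are central. We identify them with the real entire functions on $\C^n$, and omit the $*$ when multiplying by them. The \emph{regular conjugate} and the \emph{symmetrization} of $f$ are $f^c=\sum q^\alpha\bar a_\alpha$ and $f^s=f*f^c=f^c*f$. The function $f^s$ is slice preserving, and
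\[
(f*g)^s=f^sg^s,\qquad f^s(x)=|f(x)|^2\quad\text{for } x\in\rr^n.
\]
In particular $\E_n$ has no zero divisors.

We will use the matrix form of the $*$-product, which in one variable can be found in \cite{ACKS}, \cite{CPSW2}, \cite{LLZ}. For $z_1,z_2\in\C$ let
\[
\chi(z_1+z_2j)=\begin{pmatrix}z_1&z_2\\-\bar z_2&\bar z_1\end{pmatrix}.
\]
If the restriction of $f\in\E_n$ to $\C^n$ splits as $F+Gj$, with $F,G$ holomorphic, we set
\[
M_f(z)=\sum_\alpha z^\alpha\chi(a_\alpha)=\begin{pmatrix}F(z)&G(z)\\-\hat G(z)&\hat F(z)\end{pmatrix},\qquad z\in\C^n.
\]
Then $M_{f*g}=M_fM_g$, the matrix $M_{f^c}$ is the adjugate $\adj M_f$, and $\det M_f=f^s$. The matrices $M_f$ are exactly the entire $2\times2$ matrices fixed by the multiplicative involution $X\mapsto X^\sharp=\chi(j)\hat X\chi(j)^{-1}$. If $f$ is a vector or a matrix over $\E_n$, then $M_f$ denotes the corresponding block matrix. By the Cauchy estimates,
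\begin{equation}\label{cauchy}
\max_{|z|\le r}\|M_f(z)\|\le\|f\|_r\le2^n\max_{|z|\le2r}\|M_f(z)\|.
\end{equation}

The points of $\hh^n$ with commuting coordinates form the set
\[
\hh^n_c=\bigcup_{I\in\s}L_I^n=\{v^{-1}zv : z\in\C^n,\ v\in\hh,\ |v|=1\}.
\]
If we identify each quaternion $v$ with the first row of $\chi(v)$, then
\begin{equation}\label{values}
vM_f(z)=\sum_\alpha z^\alpha va_\alpha=vf(v^{-1}zv)\qquad(v\neq0).
\end{equation}
Hence the maximum of $|f(q)|$ for $|q|\le r$ lies between the first two terms of \eqref{cauchy}, and we may measure growth by means of $\|f\|_r$.

\begin{definition}\label{growth}
A subring $\A$ of $\E_n$ containing the polynomials is a \emph{growth algebra} if the following holds: whenever $f\in\A$, $g\in\E_n$ and $\|g\|_r\le\|f\|_{Cr}$ for some $C>0$ and all large $r$, then $g\in\A$.

A \emph{gauge} of $\A$ is an entire function $\varphi$ of one variable, with non-negative Taylor coefficients, such that $\varphi(q_1)\in\A$ and $\varphi(r)\ge2+r$ for $r\geq0$.
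\end{definition}

\noindent If $f\in\A$, then $2+r+\|f\|_r$ is a gauge. Sums and products of gauges are gauges, and so is $C\varphi(Cr)$ for $C\ge1$. By \eqref{cauchy}, a function $f\in\E_n$ belongs to $\A$ if and only if $\|M_f(z)\|\le\varphi(|z|)$ for some gauge $\varphi$.

We say that $f_1,\dots,f_m\in\A$ \emph{generate} $\A$ if $f_1*h_1+\dots+f_m*h_m=1$ for some $h_1,\dots,h_m\in\A$. In this case the module of \emph{syzygies}
\[
\Syz_\A(f_1,\dots,f_m)=\{g\in\A^m : f_1*g_1+\dots+f_m*g_m=0\}
\]
is the image of the idempotent $m\times m$ matrix
\begin{equation}\label{proj}
P=1-(h_\ell*f_{\ell'})_{\ell,\ell'}.
\end{equation}
It is therefore projective. Since $P(0)$ has rank $m-1$, if this module is free then it has rank $m-1$. Moreover, a set of its generators also generates $\Syz_{\E_n}(f_1,\dots,f_m)$, because it spans the columns of $P$.

We will need the following case of Skoda's division theorem \cite{Sk}.

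\begin{theorem}[Skoda]\label{skoda}
Let $d=(d_1,\dots,d_p)$ be a vector of entire functions on $\C^n$, and let $\Psi$ be plurisubharmonic. If $\int\|d\|^{-2n-4}e^{-\Psi}<\infty$, then there is a vector $t$ of entire functions such that $\sum_\ell d_\ell t_\ell=1$ and $\int\|t\|^2\|d\|^{-2n-2}e^{-\Psi}<\infty$.
\end{theorem}

\noindent We will also use a form of a classical lemma of Landau.

\begin{lemma}\label{landau}
Let $\psi$ be a real holomorphic function on the disc $|z-x|<\delta$, $x\in\rr$, with $\psi(x)=0\ne\psi'(x)$ and $|\psi|\le K\delta|\psi'(x)|$, $K\ge1$. Then $\psi$ has a real holomorphic right inverse on the disc $|t|<\delta|\psi'(x)|/(6K)$.
\end{lemma}

\begin{proof}
After rescaling, $x=0$ and $\delta=\psi'(0)=1$. The Taylor coefficients of $\psi$ are bounded by $K$, so $|\psi(z)-z|\le1/(12K)$ on the circle $|z|=1/(4K)$. By Rouch\'e's theorem, for $|t|<1/(6K)$ the function $\psi-t$ has exactly one zero $\tau(t)$ inside this circle, and this zero is simple. Hence $\tau$ is holomorphic, and it is real by uniqueness.
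\end{proof}

\section{Ideals generated by regular functions without common zeroes}

In this section we describe the finite families that generate a growth algebra, and we show that their syzygies acquire a basis at the cost of one exponential.

The first result extends the main theorem of \cite{GSS} to several variables, with estimates in the spirit of \cite{Ho}. Only the points of $\hh^n_c$ matter: the functions $q_1-i$ and $q_2-j$ vanish at $(i,j)$, and yet their commutator is the constant $2k$. The averaging at the end of the proof is the one used in \cite{CPSW2}.

\begin{theorem}\label{bezout}
Let $\A\subseteq\E_n$ be a growth algebra and let $f=(f_1,\dots,f_m)\in\A^m$. Then $f_1,\dots,f_m$ generate $\A$ if and only if there is a gauge $\varphi$ of $\A$ such that
\begin{equation}\label{lower}
\|f(q)\|\ge1/\varphi(|q|)\qquad\text{for all } q\in\hh^n_c.
\end{equation}
In particular, finitely many functions generate $\E_n$ if and only if they have no common zeroes in $\hh_c^n$.
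\end{theorem}

\begin{proof}
By \eqref{values}, condition \eqref{lower} means that both singular values of the $2\times2m$ matrix $M_f(z)$ are at least $1/\varphi(|z|)$. It is therefore necessary for the existence of $h\in\A^m$ with $M_fM_h=1$.

Conversely, assume \eqref{lower}, and let $d=(d_S)$ be the vector of the $2\times2$ minors of $M_f$. By the Cauchy--Binet formula, $\|d(z)\|\ge\varphi(|z|)^{-2}$. The function $\log\varphi(e^x)$ is convex and increasing, so $\Psi(z)=(6n+9)\log\varphi(|z|)$ is plurisubharmonic. Theorem \ref{skoda} applies and gives entire functions $t_S$ with $\sum d_St_S=1$. By the mean value inequality on balls of radius one, the $t_S$ are bounded by a gauge.

For each pair $S$ of columns of $M_f$, place the adjugate of the corresponding $2\times 2$ submatrix in the rows $S$ of a $2m\times2$ matrix $Y_S$, whose other rows are zero. Then $M_fY_S=d_S\cdot1$, so that $X=\sum t_SY_S$ satisfies $M_fX=1$. If $X_1,\dots,X_m$ are the $2\times2$ blocks of $X$, we also have $\sum_\ell M_{f_\ell}X_\ell^\sharp=1$. The functions $h_\ell$ defined by $M_{h_\ell}=\frac12(X_\ell+X_\ell^\sharp)$ belong to $\A$ and satisfy $\sum f_\ell*h_\ell=1$.

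The last assertion follows because $\hh^n_c$ is closed, and every non-decreasing function on $[0,\infty)$ is bounded above by a gauge of $\E_n$.
\end{proof}

For a matrix over $\E_n$ we define $\|\cdot\|_r$ by using the operator norms of its Taylor coefficients. The next statement is a power series version of Kato's construction of transformation functions \cite[Chapter II, \S4.2]{Ka}.

\begin{proposition}\label{kato}
Let $P$ be an idempotent matrix over $\E_n$. There exist mutually inverse matrices $U,W$ over $\E_n$ such that $W*P*U=P(0)$ and
\[
\|U\|_r,\ \|W\|_r\le\exp\big(\|P\|_r^2\big)\qquad\text{for all } r>0.
\]
Consequently, if a growth algebra $\A$ is closed under $\exp_*$, then every finitely generated projective $\A$-module is free.
\end{proposition}

\begin{proof}
We omit the $*$, and write $X_d$ for the homogeneous part of degree $d$ of $X$. Let $D$ be the derivation $DX=\sum dX_d$, and set $K=(DP)P-P(DP)$. Then $K_0=0$ and
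\[
\|K_d\|_r\le2\sum_{\mu=0}^d\mu\|P_\mu\|_r\|P_{d-\mu}\|_r=d\sum_{\mu=0}^d\|P_\mu\|_r\|P_{d-\mu}\|_r.
\]
The equations $DU=KU$ and $DW=-WK$, with $U_0=W_0=1$, have unique formal solutions. Comparing the recursion $dU_d=\sum_{\mu\geq1} K_\mu U_{d-\mu}$ with its scalar majorant gives
\[
\|U\|_r\le\exp\Big(\sum_{d\ge1}\frac{\|K_d\|_r}{d}\Big)\le\exp\big(\|P\|_r^2\big),
\]
and likewise for $W$. Since $D(WU)=0$ and $U$ is formally invertible, $W$ is the inverse of $U$. From $P^2=P$ we get $DP=(DP)P+P(DP)$ and $P(DP)P=0$, whence $KP-PK=DP$. Therefore $D(WPU)=0$, that is, $WPU=P(0)$.

If $\A$ is closed under $\exp_*$, then $e^\varphi$ is a gauge whenever $\varphi$ is. So if $P$ has entries in $\A$, then so do $U$ and $W$. The image of $P$ is then isomorphic to the image of $P(0)$, which is free because $\hh$ is a division ring.
\end{proof}

\section{Syzygies of two regular functions}

By Proposition \ref{kato}, the syzygies of two functions that generate $\E_n$ have a single generator. In this section we bound such a generator from below.

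We begin with a local result for the pair of Ojanguren and Sridharan. It rests on the fact that the determinant of a matrix in $\chi(\hh)$ controls all its entries. We write $\Delta_T=\{(t,w)\in\C^2 : |t|<T,\ |w|<T\}$.

\begin{theorem}\label{local}
Let $T\ge8$, and let $A,B$ be holomorphic $2\times2$ matrices on $\Delta_T$ such that
\[
(t-\chi(i))A+(w-\chi(j))B=0,\qquad\det B=1+t^2,
\]
and $B\in\chi(\hh)$ at the real points of $\Delta_T$. Then $\sup_{\Delta_T}\|B\|\ge e^{T/25}$.
\end{theorem}

\begin{proof}
Let $A_1$ and $B_1$ be the first rows of $A$ and $B$, and let $V$ be the second row of $B$. The first row of the equation reads
\[
V=(t-i)A_1+wB_1.
\]
Hence $1+t^2=\det(B_1,V)=(t-i)\det(B_1,A_1)$, so that $\det(B_1,A_1)=t+i$. At the point $(i,0)$ we have $\partial_tV=A_1$ and $\partial_wV=B_1$. Therefore
\begin{equation}\label{jac}
\|\partial_tV(i,0)\|\,\|\partial_wV(i,0)\|\ge2.
\end{equation}
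On the other hand, at the real points
\begin{equation}\label{realnorm}
\|V(x,y)\|^2=\det B(x,y)=1+x^2.
\end{equation}
The right hand side does not depend on $y$, and this will force $\partial_wV$ to be small unless $V$ is very large somewhere.

Let $L=\log\sup\|B\|$, which we may assume finite, and set $\kappa=2L/T$. By \eqref{realnorm}, $L\ge\log T>2$. On each of the two half discs $\{|\zeta|<T,\ \pm\IIm\zeta>0\}$, the harmonic measure of the semicircle at a point with $|\zeta|\le T/2$ equals
\[
\frac2\pi\arctan\frac{2T|\IIm\zeta|}{T^2-|\zeta|^2}\le\frac{2|\IIm\zeta|}{T}.
\]
So a subharmonic function on a half disc which is at most $L$, and has non-positive boundary values on the diameter, is at most $\kappa|\IIm\zeta|$ for $|\zeta|\le T/2$.

For real $y$, apply this to $t\mapsto\log(\|V(t,y)\|/|t\pm i|)$, choosing the sign of the half disc so that $|t\pm i|\geq1$. By \eqref{realnorm} we get $\|V(t,y)\|\le(1+|t|)e^{\kappa|\IIm t|}$ for $|t|\le T/2$. Now fix such a $t$, divide $V$ by this bound, and apply the same estimate in the variable $w$. We obtain
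\[
\|V(t,w)\|\le(1+|t|)e^{\kappa(|\IIm t|+|\IIm w|)}\qquad\text{for } |t|,|w|\le T/2.
\]
Since $1+1/\kappa\le1+T/4\le T/2$, we can use the Cauchy estimates at $(i,0)$ on circles of radius $1/\kappa$. They give
\[
\|\partial_tV(i,0)\|\le(1+2\kappa)e^{1+\kappa},\qquad\|\partial_wV(i,0)\|\le2\kappa e^{1+\kappa}.
\]
By \eqref{jac}, $\kappa(1+2\kappa)e^{2+2\kappa}\ge1$. The left hand side is increasing in $\kappa$ and is less than $0.81$ for $\kappa=2/25$. Hence $\kappa>2/25$, that is, $L>T/25$.
\end{proof}

To apply this result we need to normalize the determinant of a generator.

\begin{lemma}\label{unit}
Let $f_1\neq0$ and $f_2$ generate $\E_n$, and let $(a,b)$ generate $\Syz_{\E_n}(f_1,f_2)$. Then $b^s=uf_1^s$, where $u$ is a real entire function without zeroes in $\C^n$ and positive on $\rr^n$.
\end{lemma}

\begin{proof}
Let $u$ be the meromorphic function $b^s/f_1^s$. Symmetrize the identity $f_1*a=-f_2*b$, and also multiply it by $f_1^c$ on the left and by $b^c$ on the right. This gives
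\begin{equation}\label{plucker}
\big(b^s,\ a^s,\ M_a\adj M_b\big)=u\,\big(f_1^s,\ f_2^s,\ -(\adj M_{f_1})M_{f_2}\big).
\end{equation}
Up to sign, the six entries in the bracket on the right are the $2\times2$ minors of $(M_{f_1},M_{f_2})$, which has rank $2$ everywhere. The six entries on the left are, up to sign, the $2\times2$ minors of the $4\times2$ matrix $M_g$, where $g={}^t(a,b)$.

The matrix $P$ of \eqref{proj} is the product of $g$ and a row vector. Since $M_P(z)$ is a projection of rank $2$, the matrix $M_g$ has rank $2$ everywhere as well. Thus both brackets in \eqref{plucker} are nowhere vanishing holomorphic vectors, and $u$ has neither zeroes nor poles. Finally, $u=|b|^2/|f_1|^2$ on a dense subset of $\rr^n$.
\end{proof}

We can now pass from the local estimate to a global one. It applies whenever a copy of the model pair on $\Delta_T$ can be found inside $(f_1,f_2)$.

\begin{theorem}\label{global}
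Let $f_1,f_2$ generate $\E_n$, with $f_1(0)\ne0$, and let $(a,b)$ generate $\Syz_{\E_n}(f_1,f_2)$. Let $T\ge8$, and suppose that there are real holomorphic maps $\gamma:\Delta_T\to\{z\in\C^n:|z|\le r\}$ and $\lambda:\Delta_T\to\C\setminus\{0\}$ such that
\[
M_{f_1}\circ\gamma=\lambda\cdot(t-\chi(i)),\qquad M_{f_2}\circ\gamma=\lambda\cdot(w-\chi(j)).
\]
Then $b(0)\neq0$ and
\[
(1+\|b\|_{2r})^4(1+\|f_1\|_{2r})^3\ge|b(0)|^3\,e^{T/25}\inf_{\Delta_T}|\lambda|.
\]
\end{theorem}

\begin{proof}
Let $u$ be as in Lemma \ref{unit}. Then $|b(0)|^2=u(0)|f_1(0)|^2\neq0$, and $u$ has a real entire square root. The matrices
\[
A=\lambda^{-1}(M_a/\sqrt u)\circ\gamma,\qquad B=\lambda^{-1}(M_b/\sqrt u)\circ\gamma
\]
satisfy the hypotheses of Theorem \ref{local}, since $\det B=\lambda^{-2}f_1^s\circ\gamma=1+t^2$. Hence
\begin{equation}\label{step}
e^{T/25}\inf|\lambda|\le\|b\|_r\max_{|z|\le r}|u(z)|^{-1/2}.
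\end{equation}
Fix $z$ with $|z|\le r$, and let $\langle\cdot\rangle$ denote the mean over the circle $\{\zeta z:|\zeta|=2\}$. The function $\zeta\mapsto\log|u(\zeta z)|$ is harmonic, and the Poisson kernel of the disc $|\zeta|<2$ at $\zeta=1$ is at most $3$. Using also the inequality $\langle\log|b^s|\rangle\ge\log|b(0)|^2$, we find
\begin{align*}
-\log|u(z)|&\le3\big\langle\log^+|f_1^s|+\log^+|1/b^s|\big\rangle\\
&\le3\big\langle\log^+|f_1^s|+\log^+|b^s|\big\rangle-6\log|b(0)|\\
&\le6\log\frac{(1+\|f_1\|_{2r})(1+\|b\|_{2r})}{|b(0)|}.
\end{align*}
Substituting in \eqref{step} concludes the proof.
\end{proof}

\section{Principal ideals of regular functions}

In this section we prove that no analogue of the Lelong--Stoll theorem, however weak, holds for regular functions of several variables.

\begin{theorem}\label{principal}
Let $n\ge2$, let $\A\subseteq\E_n$ be a growth algebra containing a function which is not a polynomial, and let $R:[0,\infty)\to[0,\infty)$ be any increasing function. Then there exist $p_1,p_2\in\A$ such that the ideal
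\[
\J=p_1*\E_n+p_2*\E_n
\]
is principal, and every generator $b$ of $\J$ satisfies $\|b\|_r\ge R(r)$ for all large $r$.

Likewise, there exist $f_1,f_2\in\A$ without common zeroes in $\hh_c^n$ such that every generator $(a,b)$ of $\Syz_{\E_n}(f_1,f_2)$ satisfies $\|b\|_r\ge R(r)$ for all large $r$.
\end{theorem}

\begin{proof}
Let $\varphi$ be a gauge of $\A$ which is not a polynomial. We choose inductively $x_1\ge1$ and $x_{\nu+1}\ge2x_\nu$ so that $\Pi_\nu(r)=\prod_{\mu\le\nu}(1+r/x_\mu)<\varphi(r)$ for all $r\ge0$. This is possible, starting from $\Pi_0=1$, because at each step $\Pi_\nu/\varphi$ has maximum less than $1$ and $r\Pi_\nu/\varphi$ is bounded. Define the real entire functions
\[
\sigma(z)=\prod_\mu\Big(1-\frac z{x_\mu}\Big),\qquad\sigma_\nu(z)=\prod_{\mu\ne\nu}\Big(1-\frac z{x_\mu}\Big),\qquad\eta=\sum_\nu c_\nu\sigma_\nu^2,
\]
where the numbers $0<c_\nu\le2^{-\nu}$ will be chosen later. Then $\|\sigma\|_r,\|\sigma_\nu\|_r\le\varphi(r)$ and $\|\eta\|_r\le\varphi(r)^2$. Moreover
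\[
\varepsilon_\nu:=\eta(x_\nu)=c_\nu\sigma_\nu(x_\nu)^2>0,
\]
so $\sigma$ and $\eta$ have no common zeroes. Regarding them as functions of $q_1$, we define four elements of $\A$ by
\[
f_1=\sigma-\eta i,\qquad f_2=q_2-\eta j,\qquad p_1=f_1^s=\sigma^2+\eta^2,\qquad p_2=2\eta^2-f_1*k*f_2.
\]

We first identify the ideal $\J$. Since $f_1*f_2-f_2*f_1=2\eta^2k$, we have
\begin{equation}\label{comm}
f_2*f_1*k-f_1*f_2*k=2\eta^2.
\end{equation}
The functions $\eta^2$ and $p_1$ have no common zeroes in $\C$, so there are real entire functions $\theta_1,\theta_2$ such that
\begin{equation}\label{one}
\theta_1p_1+2\theta_2\eta^2=1.
\end{equation}
By \eqref{comm} and \eqref{one}, $f_1$ and $f_2$ generate $\E_n$. We claim that
\begin{equation}\label{ideal}
\J=\{b\in\E_n : f_2*b\in f_1*\E_n\}.
\end{equation}
One inclusion follows from $f_2*p_1=f_1*f_1^c*f_2$ and $f_2*p_2=-f_1*f_2*k*f_2$. For the other, suppose that $f_1*a+f_2*b=0$. As $k*f_1=f_1^c*k$, we get
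\[
2\eta^2b=p_2*b-f_1*k*f_1*a=p_2*b-p_1*k*a\in\J.
\]
Also $p_1b\in\J$, and so $b\in\J$ by \eqref{one}. This proves \eqref{ideal}.

Since $f_1$ is not a zero divisor, $(a,b)\mapsto b$ is an isomorphism of $\Syz_{\E_n}(f_1,f_2)$ onto $\J$. By Proposition \ref{kato} the ideal $\J$ is principal, and its generators are the second components of the generators of the syzygies.

We now apply Theorem \ref{global} near $(x_\nu,0,\dots,0)$. Let $C_\nu=\varphi(x_\nu+1)$. For $\mu\ne\nu$ the function $\sigma_\mu$ vanishes at $x_\nu$, so the Schwarz lemma gives
\[
|\eta(z)-c_\nu\sigma_\nu(z)^2|\le C_\nu^2|z-x_\nu|^2\qquad\text{for } |z-x_\nu|\le1.
\]
Set $\delta_\nu=\sqrt{\varepsilon_\nu}/(2C_\nu)$. If $c_\nu$ is below a threshold which does not depend on the other $c_\mu$, then $\delta_\nu\le1$, and on the disc $|z-x_\nu|<\delta_\nu$ we have
\[
|c_\nu\sigma_\nu(z)^2-\varepsilon_\nu|\le\varepsilon_\nu/4,\qquad|\sigma(z)|\le2\delta_\nu|\sigma'(x_\nu)|.
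\]
On this disc, therefore, $\varepsilon_\nu/2\le|\eta|\le2\varepsilon_\nu$, and $\psi=\sigma/\eta$ satisfies the hypotheses of Lemma \ref{landau} with $K=4$. So $\psi$ has a real right inverse $\tau$ on the disc of radius
\[
T_\nu=\frac{\beta_\nu}{\sqrt{\varepsilon_\nu}},\qquad\text{where}\quad\beta_\nu=\frac{|\sigma'(x_\nu)|}{48C_\nu}>0.
\]
On $\Delta_{T_\nu}$ define
\[
\lambda(t,w)=\eta(\tau(t)),\qquad\gamma(t,w)=\big(\tau(t),\ \eta(\tau(t))\,w,\ 0,\dots,0\big).
\]
For small $c_\nu$ we have $T_\nu\ge8$ and $2\varepsilon_\nu T_\nu\le1$. The hypotheses of Theorem \ref{global} then hold with $r=x_\nu+1$. Writing $r_\nu=2x_\nu+2$, we obtain for every generator $b$ of $\J$
\[
(1+\|b\|_{r_\nu})^4\ge|b(0)|^3\,\frac{\varepsilon_\nu\exp\big(\beta_\nu/(25\sqrt{\varepsilon_\nu})\big)}{2\big(1+\varphi(r_\nu)+\varphi(r_\nu)^2\big)^3}.
\]
The fraction does not depend on the $c_\mu$ with $\mu\neq\nu$, and it tends to $\infty$ as $c_\nu\to0$. We choose $c_\nu$ so that it exceeds $\nu(1+R(r_{\nu+1}))^4$. Then, for $\nu\ge|b(0)|^{-3}$ and $r_\nu\le r\le r_{\nu+1}$, we have $\|b\|_r\ge R(r_{\nu+1})\ge R(r)$.
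\end{proof}

\section{Syzygies of regular functions with prescribed growth}

The functions $f_1,f_2$ of the previous section come very close to having common zeroes. Under the lower bound \eqref{lower} this cannot happen, and by Proposition \ref{kato} at most one exponential is lost. We now show that this loss occurs at every rate of growth.

\begin{theorem}\label{serre}
Let $n\ge2$ and let $\A\subseteq\E_n$ be a growth algebra. The following are equivalent:
\begin{enumerate}
\item every finitely generated projective $\A$-module is free;
\item whenever $f_1,\dots,f_m$ generate $\A$, the module $\Syz_\A(f_1,\dots,f_m)$ is generated by $m-1$ vectors;
\item whenever $f_1,f_2$ generate $\A$, the module $\Syz_\A(f_1,f_2)$ is generated by one vector;
\item $\exp_*f\in\A$ for every $f\in\A$.
\end{enumerate}
\end{theorem}

\begin{proof}
The implications $(1)\Rightarrow(2)\Rightarrow(3)$ follow from the remarks after \eqref{proj}, and $(4)\Rightarrow(1)$ is contained in Proposition \ref{kato}. Let us assume (3).

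Let $\psi$ be a real entire function of one variable with $\psi(q_1)\in\A$. The functions
\begin{equation}\label{pair}
f_1=\psi(q_1)-i,\qquad f_2=\psi(q_2)-j
\end{equation}
belong to $\A$ and generate it, because $f_1*f_2-f_2*f_1=2k$. Their syzygies thus have a generator $(a,b)\in\A^2$. If $\tau$ is a real right inverse of $\psi$, we can apply Theorem \ref{global} with $\gamma=(\tau(t),\tau(w),0,\dots,0)$ and $\lambda=1$. We conclude that there is a gauge $\Phi$, depending on $\psi$, such that
\begin{equation}\label{key}
e^{T/25}\le\Phi(r)
\end{equation}
whenever $T\ge8$ and $\psi$ has a real right inverse on $|t|<T$ with values in $|z|\le r$.

The choice $\psi(z)=z$, $T=r$, shows that $e^{q_1}\in\A$.

Now let $\varphi$ be any gauge. For each $\nu\geq1$ there is $x_\nu\in[4^\nu,4^\nu+1]$ such that
\begin{equation}\label{borel}
\varphi(x_\nu+\delta_\nu)\le2\varphi(x_\nu),\qquad\text{where}\quad\delta_\nu=1/\varphi(x_\nu)\le1/2.
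\end{equation}
This is Borel's classical argument. Start at $4^\nu$ and iterate $x\mapsto x+1/\varphi(x)$. As long as \eqref{borel} fails, $\varphi$ at least doubles at each step, so the steps have total length at most $1$. Since $\varphi$ is bounded on $[4^\nu,4^\nu+1]$, the process stops.

With these points $x_\nu$, define $\sigma$ and $\sigma_\nu$ by the same products as in the previous section, and set
\[
\psi(z)=z\,\varphi(z)^2\sigma(z).
\]
Since $\|\sigma\|_r\le\prod_\nu(1+4^{-\nu}r)\le e^r$, we have $\psi(q_1)\in\A$.

In the product $\sigma_\nu(x_\nu)$, the factors with $\mu<\nu$ have modulus at least $1$, while $\sum_{\mu>\nu}x_\nu/x_\mu\le5/12$. Hence
\[
|\psi'(x_\nu)|=\varphi(x_\nu)^2|\sigma_\nu(x_\nu)|\ge\varphi(x_\nu)^2/2.
\]
Let $|z-x_\nu|<\delta_\nu$. Then $|z|\le\frac98x_\nu$, and $|\varphi(z)|\le2\varphi(x_\nu)$ by \eqref{borel}. As $|x_\mu-x_\nu|\ge4^\mu/2$ for $\mu\ne\nu$, we also have
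\[
\Big|\frac{\sigma_\nu(z)}{\sigma_\nu(x_\nu)}\Big|\le\prod_{\mu\geq1}(1+4^{-\mu})\le e^{1/3}.
\]
Together these estimates give $|\psi(z)|\le8\delta_\nu|\psi'(x_\nu)|$. By Lemma \ref{landau}, $\psi$ has a real right inverse on the disc of radius $T=\varphi(x_\nu)/96$, with values in $|z|\le4^\nu+2$. For large $\nu$ and $4^{\nu-1}\le r\le4^\nu$, inequality \eqref{key} yields
\[
e^{\varphi(r)}\le e^{\varphi(x_\nu)}\le\Phi(4^\nu+2)^{2400}\le\Phi(6r)^{2400}.
\]
Given $f\in\A$, choose $\varphi$ with $\|f\|_r\le\varphi(r)$. Then $\|\exp_*f\|_r\le e^{\varphi(r)}$ is bounded by a gauge, and (4) follows.
\end{proof}

In particular, the conditions of Theorem \ref{serre} fail for the polynomials, as was known from \cite{OS}. They also fail for the functions of any given order, and for the functions of finite order. The smallest growth algebra in which they hold consists of the functions bounded by some iterate of the exponential. For finite order there is an explicit example.

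\begin{corollary}\label{example}
The functions $f_1=e^{q_1}\sin q_1-i$ and $f_2=e^{q_2}\sin q_2-j$ generate the algebra of regular functions of exponential type. The module $\Syz_{\E_2}(f_1,f_2)$ is free of rank one, and for each of its generators $(a,b)$ there is $c>0$ such that $\log\|b\|_r\ge c\,e^{r/2}$ for all large $r$.
\end{corollary}

\begin{proof}
This is the pair \eqref{pair} with $\psi(z)=e^z\sin z$. Lemma \ref{landau} applies at $x=\pi\nu$ with $\delta=1$ and $K=4$. Now use Theorem \ref{global} with $T=e^{\pi\nu}/24$, $r=\pi\nu+1$ and $\lambda=1$, for all large integers $\nu$.
\end{proof}

\begin{remark}
The obstruction is purely quaternionic. By the Quillen--Suslin theorem, the kernel of the $2\times4$ matrix $(t-\chi(i),\,w-\chi(j))$ has a basis over $\C[t,w]$. Substituting $t=\psi(z_1)$ and $w=\psi(z_2)$, we see that the holomorphic vector bundle $\ker(M_{f_1},M_{f_2})$ of Corollary \ref{example} has a frame of exponential type. It is the frames compatible with the involution $\sharp$ that must have infinite order.
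\end{remark}

When the number of functions is large enough, a general position argument shows that there is no loss of growth.

\begin{theorem}\label{many}
Let $n\geq1$ and let $\A\subseteq\E_n$ be any growth algebra. If $f_1,\dots,f_m$ generate $\A$ and $m>(n+3)/2$, then $\Syz_\A(f_1,\dots,f_m)$ is free of rank $m-1$.
\end{theorem}

\begin{proof}
Write $f=(\tilde f,f_m)$, and set $g_c=\tilde f+f_m*c$ for $c$ in the closed unit ball of $\hh^{m-1}$. It suffices to find $c$ such that the components of $g_c$ generate $\A$. Indeed, elementary column operations over $\A$ then transform $f$ into $(g_c,f_m)$, next into $(g_c,1)$, and finally into $(0,\dots,0,1)$.

For each integer $N\ge1$, consider $K_N=\{z\in\C^n:|z|\le N\}\times\s$ with the metric $|z-z'|+|I-I'|$. Regard $f$ as a function of $p=(z,I)\in K_N$ by setting
\[
f(p)=f(\RRe z+I\IIm z)=\sum_\alpha(\RRe z^\alpha+I\IIm z^\alpha)a_\alpha.
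\]
Its Lipschitz constant is at most $\sum_\ell\|f_\ell\|_{2N}$. By Theorem \ref{bezout} there is therefore a gauge $\varphi$ such that, with $L=\varphi(N)\geq N+2$, the map $f$ is $L$-Lipschitz and $\|f\|\ge1/L$ on $K_N$.

Let $d=4(m-1)$, so that $d\ge2n+3$, and put $\varepsilon=L^{-(2n+2d+2)}\le1/(8L^2)$. Choose an $\varepsilon$-net of $K_N$ with at most $CN^{2n}\varepsilon^{-2n-2}$ points. Let $E_N$ be the set of those $c$ for which $\|g_c(p)\|\le\varepsilon$ at some $p\in K_N$. For such $c$ and $p$ we have
\[
1/L\le\|f(p)\|\le\|g_c(p)\|+2|f_m(p)|,
\]
and so $|f_m(p)|\ge1/(4L)$. At a point $p'$ of the net within $\varepsilon$ of $p$ we get $|f_m(p')|\ge1/(8L)$ and $\|g_c(p')\|\le3L\varepsilon$. Hence $c$ lies within $24L^2\varepsilon$ of $-f_m(p')^{-1}\tilde f(p')$. The Lebesgue measure of $E_N$ is thus at most
\[
C'N^{2n}\varepsilon^{-2n-2}(L^2\varepsilon)^d\le C'L^{2n+2d}\varepsilon\le C'N^{-2},
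\]
with $C'$ independent of $N$. By the Borel--Cantelli lemma, some $c$ belongs to only finitely many $E_N$. For this $c$ we have $\|g_c\|\ge\varphi(N)^{-(2n+2d+2)}$ on $K_N$ for all large $N$. By Theorem \ref{bezout}, the components of $g_c$ generate $\A$.
\end{proof}

\begin{corollary}
Let $\A\subseteq\E_2$ be a growth algebra and let $m\ge2$. The syzygies of every $m$-tuple generating $\A$ are free if and only if $m\ge3$ or $\A$ is closed under $\exp_*$.
\end{corollary}

\noindent For $n\ge3$ and $\A$ not closed under $\exp_*$, our results do not decide the individual values $3\le m\le(n+3)/2$.
\vskip 0.3cm

We end by returning to one variable, the setting of \cite{GSS}. Theorem \ref{serre} does not extend to $n=1$, since $\hh[q]$ is a principal ideal domain. Nevertheless the syzygies of two functions can still force a loss of growth.

\begin{theorem}\label{onevar}
Let $\A\subset\E_1$ be the algebra of regular functions of exponential type. There exist $f_1,f_2$ generating $\A$ such that $\Syz_\A(f_1,f_2)$ is not generated by one vector.
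\end{theorem}

\begin{proof}
Let $F(z)=\cosh(\pi z/2)+i\sinh(\pi z/2)$. Then $F\hat F=\cosh\pi z$ and $F^2+\hat F^2=2$. The zeroes of $F$ are the points $z_\nu=i(2\nu+\frac12)$, $\nu\in\mathbb Z$, and $|F'(z_\nu)|=\pi/\sqrt2$. Since $|F(z)/(z-z_\nu)|\le Ce^{\pi|z|/2}/(1+|z-z_\nu|)$, the series
\[
H(z)=\sum_{\nu\ge0}\frac{zF(z)}{z_\nu F'(z_\nu)(z-z_\nu)}
\]
defines an entire function of exponential type. It satisfies $H(z_\nu)=1$ for $\nu\ge0$ and $H(z_\nu)=0$ for $\nu<0$.

We name regular functions by their restrictions to $\C$, and set $f_1=F$ and $f_2=H+(1-H)j$. A direct computation gives
\[
f_1^c=f_2*(1-j)*f_1^c-f_1*\big((1-2H)j\big),\qquad f_1*f_1+f_1^c*f_1^c=2.
\]
Hence $f_1$ and $f_2$ generate $\A$.

Suppose that $(a,b)\in\A^2$ generates their syzygies. By Lemma \ref{unit}, $b^s=u\cosh\pi z$ with $u$ zero-free and positive on $\rr$. Being an entire quotient of two functions of exponential type, $u$ has exponential type. So $u=e^{2\alpha z+2\beta}$ with $\alpha,\beta\in\rr$, and after multiplying $(a,b)$ by $e^{-\alpha q-\beta}$ we may assume that
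\begin{equation}\label{cosh}
|b(x)|^2=\cosh\pi x\qquad\text{for } x\in\rr.
\end{equation}
Let $A_1$ be the first row of $M_a$, and let $B_1,B_2$ be the rows of $M_b$. Then
\[
FA_1+HB_1+(1-H)B_2=0.
\]
Thus $B_1(z_\nu)=0$ for $\nu\ge0$. For $\nu<0$ we get $B_2(z_\nu)=0$, which is equivalent to $B_1(\bar z_\nu)=0$. So $B_1$ vanishes at $i(\mu+\frac12)$ for all integers $\mu\ge0$.

The entries of $\zeta\mapsto B_1(i\zeta+i/2)$ are therefore entire functions of exponential type which vanish at the non-negative integers. By \eqref{cosh} and the translation invariance of the indicator, their indicators in the directions $\pm i$ are at most $\pi/2$. Carlson's theorem \cite[\S9.2]{Bo} says that such a function vanishes identically as soon as these two indicators are less than $\pi$. Hence $b=0$, which contradicts \eqref{cosh}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AP} G. Alon, E. Paran, \emph{A central quaternionic Nullstellensatz}, J. Algebra 574 (2021), 252--261.

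\bibitem{ACKS} D. Alpay, F. Colombo, D. P. Kimsey, I. Sabadini, \emph{Wiener algebra for the quaternions}, Mediterr. J. Math. 13 (2016), 2463--2482.

\bibitem{Bo} R. P. Boas, \emph{Entire Functions}, Academic Press, 1954.

\bibitem{CPSW1} F. Colombo, E. Pozzi, I. Sabadini, B. D. Wick, \emph{The corona problem for slice hyperholomorphic functions}, arXiv:2501.00543.

\bibitem{CPSW2} F. Colombo, E. Pozzi, I. Sabadini, B. D. Wick, \emph{The corona problem for slice holomorphic functions via the matrix corona problem}, arXiv:2608.12258.

\bibitem{CG} M. Cornalba, P. Griffiths, \emph{Analytic cycles and vector bundles on non-compact algebraic varieties}, Invent. Math. 28 (1975), 1--106.

\bibitem{CS} M. Cornalba, B. Shiffman, \emph{A counterexample to the ``transcendental Bezout problem''}, Ann. of Math. 96 (1972), 402--406.

\bibitem{GSS} G. Gentili, G. Sarfatti, D. C. Struppa, \emph{Ideals of regular functions of a quaternionic variable}, Math. Res. Lett. 23 (2016); arXiv:1611.08827.

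\bibitem{GStS} G. Gentili, C. Stoppato, D. C. Struppa, \emph{Regular Functions of a Quaternionic Variable}, Springer, 2013.

\bibitem{GS} G. Gentili, D. C. Struppa, \emph{A new theory of regular functions of a quaternionic variable}, Adv. Math. 216 (2007), 279--301.

\bibitem{GP} R. Ghiloni, A. Perotti, \emph{Slice regular functions in several variables}, Math. Z. 302 (2022), 295--351.

\bibitem{GSV} A. Gori, G. Sarfatti, F. Vlacci, \emph{A strong version of the Hilbert Nullstellensatz for slice regular polynomials in several quaternionic variables}, arXiv:2402.16784.

\bibitem{Ho} L. H\"ormander, \emph{Generators for some rings of analytic functions}, Bull. Amer. Math. Soc. 73 (1967), 943--949.

\bibitem{Ka} T. Kato, \emph{Perturbation Theory for Linear Operators}, Springer, 1966.

\bibitem{KO} M.-A. Knus, M. Ojanguren, \emph{Modules and quadratic forms over polynomial algebras}, Proc. Amer. Math. Soc. 66 (1977), 223--226.

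\bibitem{KPS} M.-A. Knus, R. Parimala, R. Sridharan, \emph{Non-free projective modules over $\hh[X,Y]$ and stable bundles over $\mathbb P_2(\C)$}, Invent. Math. 65 (1981), 13--27.

\bibitem{Lam} T. Y. Lam, \emph{Serre's Problem on Projective Modules}, Springer, 2006.

\bibitem{LG} P. Lelong, L. Gruman, \emph{Entire Functions of Several Complex Variables}, Springer, 1986.

\bibitem{LLZ} Z. Lin, Y. Lu, C. Zu, \emph{Corona theorem for the quaternionic Hardy space}, arXiv:2608.08420.

\bibitem{OS} M. Ojanguren, R. Sridharan, \emph{Cancellation of Azumaya algebras}, J. Algebra 18 (1971), 501--505.

\bibitem{Sk} H. Skoda, \emph{Application des techniques $L^2$ \`a la th\'eorie des id\'eaux d'une alg\`ebre de fonctions holomorphes avec poids}, Ann. Sci. \'Ecole Norm. Sup. (4) 5 (1972), 545--579.

\bibitem{Xu} Z. Xu, \emph{The corona problem for slice regular functions over real alternative division algebras}, arXiv:2612.20147.

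\end{thebibliography}

\end{document}
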